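\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand\theletterthm{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand\C{\mathscr C}
\newcommand\D{\mathcal D}
\newcommand\nets{\mathbf N}
\newcommand\oo{\infty}
\newcommand\bl{_{\bullet}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\sn[1]{|\!|\!|#1|\!|\!|}
\renewcommand\Re{\operatorname{Re}}

\title{A Short Proof of the Evolution Theorem\\
for Inductive Systems of Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When one physical theory is obtained as a limit of others, one wants the time
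evolution to pass to the limit as well. The evolution theorem of van Luijk,
Stottmeister and Werner gives four criteria for this in soft inductive limits of
Banach spaces. We prove it by one cycle of four short implications, without any
generation theorem, pseudoresolvents or exponential formula. We also show that one
implication of the original statement is false for general directed sets. It holds
whenever there is a cofinal sequence, as in all of the original applications, and
for arbitrary directed sets we give a necessary and sufficient condition for it.
All other assertions are proved without restriction.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a thermodynamic, classical or scaling limit, the space of states or observables
changes along with the dynamics acting on it. Van Luijk, Stottmeister and Werner
\cite{LSW23} treat such limits in a common framework, in which Banach spaces $E_n$
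are linked by contractions $j_{nm}$ that compose correctly in an asymptotic sense.
These maps single out a class of \emph{$j$-convergent} nets, whose limits form a
Banach space $E_\oo$. The main result of \cite{LSW23} is a Trotter--Kato theorem for
this setting. In outline, it reads:

\begin{letterthm}[The evolution theorem, cf.\ Theorem~\ref{thm:evolution}]\label{thm:A}
For contraction semigroups $T_n(t)$ with generators $A_n$ on a soft inductive system
whose index set has a cofinal sequence, the following are equivalent:
\begin{enumerate}[(1)]
\item The semigroups converge, and their limit is strongly continuous.
\item The resolvents at one point $\lambda$ converge, and their limit has dense range.
\item $\lambda-A_n$ maps some dense space of convergent nets onto another one.
\item The generators have a well-defined limit, which is again a generator.
\end{enumerate}
The limits in (1), (2) and (4) are then a semigroup, its resolvent and its generator.
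\end{letterthm}

The original proof establishes seven implications between six statements. It draws
on the Lumer--Phillips theorem, the theory of pseudoresolvents, an error bound for
Euler's exponential formula, and a continuation in $\lambda$ by iterated Neumann
series. We use none of these. Of our four implications, two follow at once from the
definitions, and each of the other two rests on one observation.

To get from resolvents to semigroups, we use that the powers of a \emph{single}
resolvent are the moments of $e^{-\lambda t}T_n(t)$. Modulo convergent nets these
moments vanish, and hence so does the orbit. This adapts a known argument from the
theory of Laplace transforms \cite[Thm.~1.7.5]{ABHN01}. To get from semigroups to
generators, we use that $A_n$ turns a short time average into a difference quotient.
Letting the averaging time tend to zero identifies the limit of the resolvents and
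the limit of the generators in one step.

In \cite{LSW23}, Theorem~\ref{thm:A} is stated for all directed sets. In that
generality it is false: (1) does not imply the other conditions, even for
$E_n=\mathbb C$. We therefore prove a version for all directed sets in which (1) is
accompanied by a mean continuity condition. This condition is automatic if there is
a cofinal sequence, and it always follows from (2). Our result thus contains every
instance in which the original statement is true.

The plan is as follows. Sections~\ref{sec:nets} and~\ref{sec:operations} recall the
definitions and verify the few properties we need, so that no result of \cite{LSW23}
is assumed. The theorem is stated and proved in Section~\ref{sec:dynamics}.
Section~\ref{sec:examples} contains the counterexample, and
Section~\ref{sec:comparison} relates the proof to earlier work.

\section{Convergent nets in soft inductive systems}\label{sec:nets}

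The definitions in this section and the next are those of \cite{LSW23}. Let $N$ be a
directed set. A {\bf soft inductive system} $(E,j)$ consists of complex Banach spaces
$E_n$, $n\in N$, and linear contractions $j_{nm}:E_m\to E_n$, with
$j_{nn}=\mathrm{id}$ and $j_{nm}=0$ unless $n\ge m$, that satisfy
\begin{equation}\label{eq:soft}
  \lim_m\,\limsup_n\,\norm{(j_{nl}-j_{nm}j_{ml})x_l}=0,\qquad l\in N,\ x_l\in E_l .
\end{equation}
Ordinary inductive systems are a special case. We write $\nets$ for the Banach space
of bounded nets $x\bl=(x_n)$, $x_n\in E_n$, on which we use the norm and the seminorm
\[
  \norm{x\bl}_\nets=\sup_n\,\norm{x_n},\qquad \sn{x\bl}=\limsup_n\,\norm{x_n}.
\]
Nets of the form $j_{\bullet m}x_m$ are called {\bf basic}. Their seminorm closure in
$\nets$ is the set $\C$ of {\bf $j$-convergent} nets. It contains the space $\C_0$ of
{\bf null nets}, those of seminorm zero. The {\bf limit space} is $E_\oo=\C/\C_0$.
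The class of $x\bl\in\C$ is called its limit and is denoted by $x_\oo$, and
$\norm{x_\oo}=\sn{x\bl}$. By this last formula, a subset of $\C$ is seminorm dense
exactly when its limits are dense in $E_\oo$.

\begin{lem}\label{lem:space}
$\C$ is a norm closed linear subspace of $\nets$, and $E_\oo$ is a Banach space.
\end{lem}

\begin{proof}
Multiples of basic nets are basic. If $x\bl$ and $y\bl$ are basic, then by
\eqref{eq:soft} their sum is the seminorm limit of the basic nets
$j_{\bullet m}(x_m+y_m)$. Hence $\C$ is a linear subspace. Both $\C$ and $\C_0$ are
norm closed, since the norm dominates the seminorm. Setting $x_n$ to zero for
$n\not\ge m$ changes $x\bl$ by a null net, so the norm distance from $x\bl$ to $\C_0$
is $\inf_m\sup_{n\ge m}\norm{x_n}=\sn{x\bl}$. Thus $E_\oo$ carries the quotient norm
and is complete.
\end{proof}

\section{Nets of operations and their limits}\label{sec:operations}

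A uniformly bounded net $S\bl$ of operators $S_n$ on $E_n$ acts entrywise on $\nets$,
and
\begin{equation}\label{eq:bound}
  \sn{S\bl x\bl}\le\sup_n\norm{S_n}\cdot\sn{x\bl},\qquad x\bl\in\nets .
\end{equation}
It is {\bf $jj$-convergent} if $S\bl\C\subset\C$. In that case \eqref{eq:bound} shows
that $S_\oo x_\oo=(S\bl x\bl)_\oo$ defines an operator on $E_\oo$ of norm at most
$\sup_n\norm{S_n}$. Because $\C$ is seminorm closed, \eqref{eq:bound} also gives:
\begin{equation}\label{eq:dense}
  \text{If $S\bl$ maps a seminorm dense subset of $\C$ into $\C$, it is $jj$-convergent.}
\end{equation}

For possibly unbounded operators $A_n$ on $E_n$, the {\bf net domain} is
\[
  D(A\bl)=\{x\bl\in\C : x_n\in D(A_n)\text{ for all }n,\ A\bl x\bl\in\C\}.
\]
One says that {\bf $A_\oo$ is well-defined} if the pairs $(x_\oo,(A\bl x\bl)_\oo)$,
$x\bl\in D(A\bl)$, form the graph of an operator, and $A_\oo$ is then that operator.

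\section{Convergence of dynamics}\label{sec:dynamics}

A {\bf dynamical semigroup} is a strongly continuous semigroup $T(t)$, $t\ge0$, of
contractions on a Banach space. We need only the first properties of its generator
$A$ \cite[Ch.~II, 1.3, 1.4, 1.10, 1.11]{EN00}. The operator $A$ is closed and densely
defined. For $\Re\lambda>0$, the operator $\lambda-A$ is bijective, and its inverse
$R(\lambda)$ has norm at most $1/\Re\lambda$. For all vectors $x$, all $y\in D(A)$
and $k=0,1,2,\dots$, we have $\int_0^hT(t)x\,dt\in D(A)$ and
\begin{align}
  A\int_0^hT(t)x\,dt&=T(h)x-x,\label{eq:average}\\
  \norm{T(t)y-T(s)y}&\le|t-s|\,\norm{Ay},\label{eq:lipschitz}\\
  \int_0^\oo t^ke^{-\lambda t}\,T(t)x\,dt&=k!\,R(\lambda)^{k+1}x.\label{eq:powers}
\end{align}

We call a net $T\bl(t)$ of dynamical semigroups {\bf mean continuous} if
\begin{equation}\label{eq:M}\tag{M}
  \lim_{h\searrow0}\ \limsup_n\ \frac1h\int_0^h\norm{T_n(t)x_n-x_n}\,dt=0
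  \qquad\text{for all }x\bl\in\C .
\end{equation}

\begin{thm}\label{thm:evolution}
Let $(E,j)$ be a soft inductive system over a directed set $N$. For each $n$, let
$T_n(t)$ be a dynamical semigroup on $E_n$ with generator $A_n$ and resolvents
$R_n(\lambda)$. Fix $\lambda\in\mathbb C$ with $\Re\lambda>0$, and consider the
conditions:
\begin{enumerate}[(1)]
\item $T\bl(t)$ is $jj$-convergent for every $t\ge0$, and $t\mapsto T_\oo(t)$ is
  strongly continuous.
\item $R\bl(\lambda)$ is $jj$-convergent, and $R_\oo(\lambda)$ has dense range.
\item For some subspace $\D\subset D(A\bl)$, both $\D$ and $(\lambda-A\bl)\D$ are
  seminorm dense in $\C$.
\item $A_\oo$ is well-defined and generates a dynamical semigroup (in particular, it
  is closed).
\end{enumerate}
If $N$ has a cofinal sequence, then (1)--(4) are equivalent. For arbitrary $N$, they
are equivalent once \eqref{eq:M} is added to (1).

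Under these equivalent conditions, $T_\oo(t)$ is the dynamical semigroup generated by
$A_\oo$, and
\[
  R_\oo(\lambda)=(\lambda-A_\oo)^{-1},\qquad D(A\bl)=R\bl(\lambda)\C .
\]
If the conditions hold for one $\lambda$ with $\Re\lambda>0$, they hold for all such
$\lambda$.
\end{thm}

Before the proof, we record a classical uniqueness property of the scalar Laplace
transform.

\begin{lem}\label{lem:moments}
Let $f:[0,\oo)\to\mathbb C$ be bounded and continuous, and let $\Re\lambda>0$. If
$\int_0^\oo t^ke^{-\lambda t}f(t)\,dt=0$ for $k=0,1,2,\dots$, then $f=0$.
\end{lem}

\begin{proof}
The function $F(z)=\int_0^\oo e^{-zt}f(t)\,dt$ is holomorphic for $\Re z>0$. Its
Taylor coefficients at $\lambda$ vanish, so $F=0$. The function $g(s)=sf(-\log s)$,
$g(0)=0$, is continuous on $[0,1]$, and $\int_0^1s^kg(s)\,ds=F(k+2)=0$ for all $k$.
By the Weierstrass approximation theorem, $g=0$.
\end{proof}

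\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
We write $R\bl=R\bl(\lambda)$ and go once around the cycle
\[
  (4)\ \Longrightarrow\ (3)\ \Longrightarrow\ (2)\ \Longrightarrow\
  (1)\text{ and (M)}\ \Longrightarrow\ (4).
\]

(4) $\Rightarrow$ (3): Take $\D=D(A\bl)$. The limits of the nets in $\D$ form the
dense space $D(A_\oo)$. Those of the nets in $(\lambda-A\bl)\D$ form the range of
$\lambda-A_\oo$, which is $E_\oo$.

\medskip
(3) $\Rightarrow$ (2): The net $R\bl$ maps $(\lambda-A\bl)\D$ onto $\D$. So it is
$jj$-convergent by \eqref{eq:dense}, and $R\bl\C\supset\D$ is seminorm dense.

\medskip
(2) $\Rightarrow$ (1) and (M): Let $y\bl=R\bl z\bl$ with $z\bl\in\C$. By (2), such
nets form a seminorm dense subspace of $\C$. Since $A\bl y\bl=\lambda y\bl-z\bl$ is
bounded, \eqref{eq:lipschitz} shows that the bounded function
$t\mapsto T\bl(t)y\bl$ is continuous in the norm of $\nets$. We may therefore
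integrate it in $\nets$, and \eqref{eq:powers}, applied to each entry, gives
\[
  \int_0^\oo t^ke^{-\lambda t}\,T\bl(t)y\bl\,dt=k!\,R\bl^{k+1}y\bl\in\C,
  \qquad k=0,1,2,\dots
\]
If a bounded functional $\varphi$ on $\nets$ vanishes on $\C$,
Lemma~\ref{lem:moments} thus yields $\varphi(T\bl(t)y\bl)=0$ for all $t$. As $\C$ is
norm closed, $T\bl(t)y\bl\in\C$ by the Hahn--Banach theorem. By \eqref{eq:dense},
$T\bl(t)$ is $jj$-convergent, and the limits $T_\oo(t)$ inherit contractivity and the
semigroup law. For $x\bl\in\C$ and $y\bl$ as above, \eqref{eq:lipschitz} also gives
\[
  \limsup_n\ \sup_{0\le t\le h}\norm{T_n(t)x_n-x_n}
  \le2\,\sn{x\bl-y\bl}+h\,\norm{A\bl y\bl}_\nets .
\]
By density, the left side tends to zero with $h$. This implies both \eqref{eq:M} and
the strong continuity of $T_\oo(t)$.

\medskip
(1) and (M) $\Rightarrow$ (4): By (1), $T_\oo(t)$ is a dynamical semigroup. Let $B$
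be its generator. Given $z\bl\in\C$, choose $x\bl\in\C$ with
$x_\oo=(\lambda-B)^{-1}z_\oo$, and define $u^h\bl\in\nets$ by
$u^h_n=\frac1h\int_0^hT_n(t)x_n\,dt$. As $h\searrow0$, we have $u^h\bl\to x\bl$ in
seminorm by \eqref{eq:M}. By \eqref{eq:average},
\[
  u^h\bl=R\bl\Big(\lambda u^h\bl-\frac{T\bl(h)x\bl-x\bl}{h}\Big).
\]
The difference quotient lies in $\C$, and its class in $E_\oo$ tends to
$Bx_\oo=\lambda x_\oo-z_\oo$. So the bracket tends to $z\bl$ in seminorm, and
\eqref{eq:bound} gives $\sn{x\bl-R\bl z\bl}=0$. Hence $R\bl$ is $jj$-convergent, with
$R_\oo=(\lambda-B)^{-1}$.

The identities $A\bl R\bl z\bl=\lambda R\bl z\bl-z\bl$ for $z\bl\in\C$ and
$y\bl=R\bl(\lambda-A\bl)y\bl$ for $y\bl\in D(A\bl)$ now show that $D(A\bl)=R\bl\C$.
The pairs defining $A_\oo$ are therefore
$(R_\oo z_\oo,\ \lambda R_\oo z_\oo-z_\oo)$ with $z_\oo\in E_\oo$, and these form the
graph of $B$. So $A_\oo$ is well-defined and equals $B$.

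This closes the cycle and proves the formulas in the theorem. The choice of $\lambda$
is irrelevant because $\lambda$ does not occur in (4).

\medskip
(1) $\Rightarrow$ (M), if $N$ has a cofinal sequence $(m_k)$: Since $N$ is directed,
we may assume $m_1\le m_2\le\cdots$. For $x\bl\in\C$, the functions
$g_k(t)=\sup_{n\ge m_k}\norm{T_n(t)x_n-x_n}$ are lower semicontinuous, hence
measurable. They are bounded by $2\norm{x\bl}_\nets$ and decrease to
$\norm{T_\oo(t)x_\oo-x_\oo}$. By dominated convergence for this \emph{sequence},
\[
  \limsup_n\int_0^h\norm{T_n(t)x_n-x_n}\,dt\le\lim_k\int_0^hg_k(t)\,dt
  =\int_0^h\norm{T_\oo(t)x_\oo-x_\oo}\,dt=o(h).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The applications in \cite[Sec.~7]{LSW23} are indexed by the natural numbers, by
$\hbar\in(0,1]$ directed towards zero, or by the finite subsets of $\mathbb Z^d$.
Each of these sets has a cofinal sequence, so \eqref{eq:M} need not be checked there.
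In general it cannot be dropped.

\begin{exa}[Condition (1) alone is too weak]\label{exa:counter}
Let $N$ consist of the nonempty finite sets $F\subset[0,\oo)$, ordered by inclusion.
Take $E_F=\mathbb C$ with the identity as connecting maps, so that
$E_\oo\cong\mathbb C$. For fixed $F$, the sequence $k\mapsto(e^{ikt})_{t\in F}$ lies
in a compact torus and has a convergent subsequence. Subtracting two large and widely
separated indices of this subsequence, we find an integer $a_F$ with
\[
  a_F\ge|F|\qquad\text{and}\qquad|e^{ia_Ft}-1|\le1/|F|\quad\text{for all }t\in F .
\]
Put $T_F(t)=e^{ia_Ft}$. For each $t\ge0$ we have $T_F(t)\to1$ along $N$, so (1) holds
with $T_\oo(t)=1$. But $R_F(\lambda)=(\lambda-ia_F)^{-1}\to0$, so $R_\oo(\lambda)=0$.
Hence (2) fails, and with it (3) and (4).
\end{exa}

\begin{exa}[Locally uniform convergence]
Let $N$ be arbitrary, and let all $E_n$ be one space $E$, with the identity as
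connecting maps. Then $\C$ consists of the bounded convergent nets in $E$. Suppose
that $S(t)$ is a dynamical semigroup and that $T_n(t)x\to S(t)x$ uniformly on bounded
time intervals for every $x\in E$. If $x_n\to x$, then
$\sup_{t\le h}\norm{T_n(t)x_n-x_n}$ converges to $\sup_{t\le h}\norm{S(t)x-x}$, and
\eqref{eq:M} follows. Mean continuity thus takes the place of the uniformity in time
that is part of the classical Trotter--Kato theorems \cite[Ch.~III, 4.8, 4.9]{EN00}.
\end{exa}

\section{Comparison with the literature}\label{sec:comparison}

The setting and the conditions (1)--(4) are due to van Luijk, Stottmeister and Werner
\cite[Sec.~5]{LSW23}, and our two immediate steps (4) $\Rightarrow$ (3)
$\Rightarrow$ (2) are theirs. From (2) they first pass to all $\lambda$ in the right
half-plane and then follow two separate routes. One leads to (1) through an error
bound for Euler's formula on $D(A_n^2)$. The other leads to (4) through
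pseudoresolvents and the Lumer--Phillips theorem. A further argument returns from (1)
to the resolvents. It applies dominated convergence to nets indexed by $N$, and this
is the step that fails in Example~\ref{exa:counter}. In our proof $\lambda$ stays
fixed, and (4) comes after (1). The limit semigroup is then already at hand and only
has to be differentiated, which is why no generation theorem is needed.

Treating a sequence of semigroups as one semigroup on a space of sequences goes back
to Kisy\'nski's proof \cite{Kis67} of the approximation theorem of Trotter
\cite{Tro58} and Kato. Kisy\'nski obtains that semigroup from the Hille--Yosida
theorem. Kurtz \cite{Kur70} works with an abstract closed space of convergent nets
and gives sufficient conditions for convergence that resemble (3). T\"olle
\cite{Tol26} proves the equivalence of semigroup and resolvent convergence along a
sequence of Hilbert spaces converging in the sense of Kuwae and Shioya.

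The closest precedent for our step (2) $\Rightarrow$ (1) is the approach to
Trotter--Kato theorems by Laplace transforms of Xiao and Liang \cite{XL00}, Arendt
\cite{Are01}, and Arendt, Batty, Hieber and Neubrander \cite{ABHN01}. In particular,
the idea of applying the uniqueness theorem to bounded sequences modulo convergent
ones is borrowed from the proof of \cite[Thm.~1.7.5]{ABHN01}. That theorem concerns
sequences in a fixed Banach space whose transforms converge on a half-line. Here the
invariance $R\bl\C\subset\C$ supplies all moments at one point, so analytic
continuation enters only in the scalar Lemma~\ref{lem:moments}.

The time averages $u^h\bl$ are the textbook device for showing that a generator is
densely defined \cite[Ch.~II, 1.4]{EN00}, and Example~\ref{exa:counter} rests on the
recurrence of rotations familiar from the work of Dirichlet and Bohr. What we add is
the use of these averages to pass directly from (1) to (4), the resulting single
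cycle, and the correction of the statement for general directed sets.

Finally, the connecting maps play no role after Lemma~\ref{lem:space}.
Theorem~\ref{thm:evolution} therefore holds, with the same proof, for any seminorm
closed subspace $\C$ of $\nets$.

\end{document}
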